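\documentclass[a4paper,UKenglish,autoref]{lipics-v2019}

\title{Packing edge covers of $T$-uncrossable set families}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Packing edge covers of $T$-uncrossable set families}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\keywords{uncrossable set family, integer decomposition, arborescence packing, Steiner connectivity augmentation}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\FF}{{\cal F}}
\newcommand{\IA}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\MM}{{\cal M}}
\newcommand{\din}{d^{\mathrm{in}}}
\newcommand{\dout}{d^{\mathrm{out}}}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Shepherd [SIAM J. Discrete Math. 23:163--177] proved that an Eulerian graph in which every demand pair is $2k$-edge-connected has $k$ edge-disjoint Steiner forests. They asked whether this extends to covers of uncrossable set families. Equivalently to a special case of this, if $x$ is feasible for the cut LP and $kx$ is integral, does $2kx$ dominate a sum of $k$ covers?
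We answer both questions positively, with the optimal constant $2$, for {\bf $T$-uncrossable families}. In such a family every member contains a terminal, two members that share a terminal have their intersection and union in the family, and two members that do not have both differences in the family.
The class includes the minimum Steiner cuts of any graph. So if each of these cuts is crossed by $k$ links, then there are $k$ Steiner connectivity augmentations that together use every link at most twice. The best earlier bound we know for this problem is $O(\log n/\log\log n)$ uses per link.
We derive this from an exact min-max theorem for digraphs. It is a common generalization of Frank's theorem on packing covers of an intersecting family and of the theorem of Bang-Jensen, Frank, and Jackson on packing Steiner arborescences. The question for arbitrary uncrossable families remains open.
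\end{abstract}

\section{Introduction} \label{s:intro}

Let $\FF$ be a family of non-empty subsets of a node set $V$, and let $n=|V|$. Graphs and digraphs on $V$ may have parallel edges. In a graph, $\delta(A)$ is the set of edges with exactly one end in $A$, and $d(A)=|\delta(A)|$. An edge set is a {\bf cover} of $\FF$ if it meets $\delta(A)$ for all $A \in \FF$. In a digraph, $\din(A)$ and $\dout(A)$ count the arcs that enter and leave $A$, and an arc set is a {\bf cover} of $\FF$ if every $A \in \FF$ is entered by one of its arcs. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Set Family Cover Packing} \\
{\em Input:} \ \ A graph or a digraph on $V$, a set family $\FF$ on $V$, and an integer $k \geq 1$. \\
{\em Output:} $k$ pairwise disjoint covers of $\FF$.
\end{minipage}} \end{center}

Two classes of families are standard in network design. A family $\FF$ is:
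\begin{itemize}
\item {\bf Intersecting} if $A \cap B,A \cup B \in \FF$ whenever $A,B \in \FF$ intersect.
\item {\bf Uncrossable} if for all $A,B \in \FF$ it contains both of $A \cap B,A \cup B$ or both of $A \sem B,B \sem A$.
\end{itemize}

For an uncrossable family the cut polyhedron
$$
P(\FF)=\{x \in \mathbb{R}^E_{\geq 0}: x(\delta(A)) \geq 1 \mbox{ for all } A \in \FF\}
$$
has integrality gap at most $2$, by Williamson, Goemans, Mihail, and Vazirani \cite{WGMV}; see also Jain \cite{J}. Hence for every $x \in P(\FF)$ the vector $2x$ dominates a convex combination of covers \cite{CV}. This says nothing about the denominators in the combination. Chekuri and Shepherd \cite{CS} studied the stronger {\bf approximate integer decomposition property}: if $kx$ is integral, then $2kx$ dominates a sum of $k$ covers. They established it for {\sc Steiner Forest}, by proving that an Eulerian graph with $d(A) \geq 2k$ for every set $A$ that separates a demand pair has $k$ edge-disjoint Steiner forests. They raised the problem of extending this to $0$-$1$ skew supermodular functions, that is, to uncrossable families.

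The related work that we know concerns two special types of families. One is Steiner trees and forests in graphs that need not be Eulerian. There, connectivity $5k+4$ suffices for trees \cite{DMP} and $32k$ for forests \cite{Z}; both results build on the work of Lau \cite{L,L2}. The other is intersecting families. Extending the arborescence packing theorem of Edmonds \cite{E}, Frank proved the following.

\begin{theorem}[Frank \cite{F}] \label{t:frank}
If $\IA$ is an intersecting family and $\din(A) \geq k$ for all $A \in \IA$, then the digraph has $k$ arc-disjoint covers of $\IA$.
\end{theorem}

Replacing each edge by two opposite arcs then gives the decomposition property for intersecting families. For an arbitrary uncrossable family, the only general method we know is to draw $k$ independent covers from the convex combination above. By Chernoff's bound this gives $O(\log n/\log\log n)$ in place of $2$.

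We obtain the constant $2$ for a class that allows both Steiner nodes and a non-trivial cut structure. A similar uncrossing rule was used for biset families by Nutov \cite{N}.

\begin{definition} \label{d:T}
Let $T \subs V$ be a set of {\bf terminals}. A family $\FF$ is {\bf $T$-uncrossable} if every member of $\FF$ contains a terminal, and for all $A,B \in \FF$:
\begin{align*}
A \cap B \cap T \neq \emptyset \ \ & \Longrightarrow \ \ A \cap B,\ A \cup B \in \FF \ , \\
A \cap B \cap T = \emptyset \ \ & \Longrightarrow \ \ A \sem B,\ B \sem A \in \FF \ .
\end{align*}
\end{definition}

Such a family is uncrossable, and the $V$-uncrossable families are exactly the intersecting ones.

\medskip
\noindent {\bf Example 1.}
Take the cycle $r,a,v,b$ with terminals $T=\{r,a,b\}$. The sides not containing $r$ of the minimum cuts that separate terminals are $\{a\},\{b\},\{a,v\},\{v,b\},\{a,v,b\}$. This family is $T$-uncrossable. It is not intersecting, since $\{v\}$ is missing. Nor is $v$ an ordinary Steiner node that may be placed on either side of a cut, since $\{a,b\}$ is missing.

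\medskip

Our main result is a min-max theorem for digraphs.

\begin{theorem} \label{t:main}
Let $\FF$ be a $T$-uncrossable family on the node set of a digraph $D$ in which $\din(v) \geq \dout(v)$ for every node $v \notin T$. Then $D$ has $k$ arc-disjoint covers of $\FF$ if and only if $\din(A) \geq k$ for all $A \in \FF$.
\end{theorem}

The covers can be found in time polynomial in the size of $D$, provided that for every $t \in T$ and $v \in V$ we are given the smallest member of $\FF$ containing $t$ and $v$, or told that there is none. The case $T=V$ is Theorem~\ref{t:frank}, which our proof uses. The case $\FF=\{A \subs V \sem \{r\}: A \cap T \neq \emptyset\}$ with $r \in T$ is the theorem of Bang-Jensen, Frank, and Jackson \cite{BFJ} on packing arborescences that reach all terminals. For undirected graphs we get the following.

\begin{theorem} \label{t:und}
Let $\FF$ be a $T$-uncrossable family on the node set of a graph $G=(V,E)$.
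\begin{enumerate}[(i)]
\item If all node degrees are even and $d(A) \geq 2k$ for all $A \in \FF$, then $G$ has $k$ edge-disjoint covers of $\FF$.
\item If $x \in P(\FF)$ and $kx$ is integral, then there are covers $J_1,\ldots,J_k$ of $\FF$ such that each edge $e$ belongs to at most $2kx_e$ of them.
\end{enumerate}
\end{theorem}

This answers the question of \cite{CS} for $T$-uncrossable families. We do not answer it for all uncrossable families. In particular, {\sc Steiner Forest} families are in general not $T$-uncrossable, so Theorem~\ref{t:und} and the theorem of \cite{CS} are incomparable. The next examples show where our theorems are sharp.

\medskip
\noindent {\bf Example 2.} {\em The constant $2$ cannot be reduced.} \\
Let $G=K_n$, let $\FF$ consist of all non-empty sets that avoid a fixed node, and let $k=n-1$ and $x_e=1/k$. Any $k$ covers have at least $(n-1)^2$ edges in total, while $kx(E)=n(n-1)/2$.

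\medskip
\noindent {\bf Example 3.} {\em The degree condition in Theorem~\ref{t:main} cannot be dropped.} \\
Take a root $r$ with arcs to non-terminals $v_1,v_2,v_3$. For each pair $i<j$ add a terminal with arcs from $v_i$ and $v_j$. Every set that contains one of these terminals and avoids $r$ has in-degree at least $2$. Every cover of these sets uses two of the three arcs at $r$, so no two covers are disjoint.

\medskip
\noindent {\bf Example 4.} {\em Theorem~\ref{t:main} fails for general uncrossable families, even in Eulerian digraphs.} \\
Replace each edge of the Petersen graph by two opposite arcs, and let $\FF$ consist of all non-empty proper node sets. All members have in-degree at least $3$. Each of three disjoint covers would be strongly connected and have one arc entering each node. So it would be a Hamilton cycle, which does not exist.

\medskip

The proof of Theorem~\ref{t:main} splits the digraph along sets of in-degree exactly $k$ and splits off arcs at non-terminals. These steps are in the spirit of \cite{BFJ,CS,L}, but they do not remove all non-terminals. Our main new step exchanges the tails of two arcs, which lets splitting-off continue. When no exchange is possible, a Helly-type argument shows that the members that matter form an intersecting family.

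Section~\ref{s:appl} derives Theorem~\ref{t:und} and applies it to specific problems. Section~\ref{s:main} proves Theorem~\ref{t:main}.

\section{Applications} \label{s:appl}

We first prove Theorem~\ref{t:und}. For (i), orient $G$ so that every node has equal in-degree and out-degree. Then $\din(A)=d(A)/2 \geq k$ for all $A \in \FF$, and Theorem~\ref{t:main} applies. For (ii), apply (i) to the graph with $2kx_e$ parallel copies of each edge $e$. Taking $x_e=1/k$ in (ii) gives the following.

\begin{corollary} \label{c:two}
If $\FF$ is $T$-uncrossable and $d(A) \geq k$ for all $A \in \FF$, then there are $k$ covers of $\FF$ such that every edge belongs to at most two of them.
\end{corollary}

In the two problems below we are given a graph $G_0$ on $V$, a set $T$ of at least two terminals, and a graph $G=(V,E)$ of {\bf links}. Let $g$ be the cut function of $G_0$. We use the standard inequalities
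\begin{equation} \label{e:sub}
g(A)+g(B) \geq g(A \cap B)+g(A \cup B) \ , \qquad g(A)+g(B) \geq g(A \sem B)+g(B \sem A) \ .
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Steiner Connectivity Augmentation} \\
Let $\lambda$ be the minimum of $g(A)$ over all sets $A$ that separate two terminals. A link set $J$ is feasible if all terminal pairs are $(\lambda+1)$-edge-connected in $G_0 \cup J$. \\
{\em Set family:} $\{A \subs V \sem \{r\}: A \cap T \neq \emptyset, \ g(A)=\lambda\}$, for a fixed $r \in T$.
\end{minipage}} \end{center}

See \cite{RZZ,HZ} for the min-cost version of this problem. The family is $T$-uncrossable. If two members share a terminal, then their intersection and union both separate it from $r$, so the first inequality in (\ref{e:sub}) forces both to have value $\lambda$. Otherwise both differences contain a terminal and avoid $r$, and the second inequality applies in the same way.

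\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Terminal Backup Augmentation} \\
For $t \in T$ let $\lambda_t$ be the maximum number of edge-disjoint paths in $G_0$ from $t$ to $T \sem \{t\}$. A link set $J$ is feasible if adding it to $G_0$ increases every $\lambda_t$. \\
{\em Set family:} $\{A: A \cap T=\{t\} \mbox{ and } g(A)=\lambda_t \mbox{ for some } t \in T\}$.
\end{minipage}} \end{center}

This is an augmentation version of the problem in \cite{BKM}. Its family is $T$-uncrossable by the same argument: use the first inequality for two members with the same terminal, and the second for members with distinct terminals.

In both problems the members containing a given terminal, if any, are the sides of the minimum cuts of one flow problem. So the smallest members needed by our algorithm can be computed by max-flow.

\begin{corollary}
In either of the two problems, suppose that every member of the set family is crossed by at least $k$ links. Then in polynomial time one can find $k$ feasible link sets such that each link is in at most two of them. If every node has even degree in $G$, one can also find $\lfloor k/2 \rfloor$ pairwise disjoint feasible link sets.
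\end{corollary}

The arguments for $T$-uncrossability use only (\ref{e:sub}). So the existence statements hold for every symmetric submodular $g$, for example the cut function of a hypergraph.

We also get a statement about an arbitrary uncrossable family $\FF$. Its {\bf cores} are its inclusion minimal members. If $C$ is a core and $A \in \FF$, then $C \cap A$ or $C \sem A$ is a member, so $C \subs A$ or $C \cap A=\emptyset$.

\begin{corollary}
Let $\FF$ be uncrossable, let all node degrees be even, and let $d(A) \geq 2k$ for all $A \in \FF$. Then there are $k$ disjoint edge sets, each covering every member of $\FF$ that contains exactly one core.
\end{corollary}
\begin{proof}
Let $\HH$ be the family of these members, and let $T$ be the union of the cores. If $A,B \in \HH$ have the same core, then $A \sem B$ contains no core and is not in $\FF$. So $A \cap B,A \cup B \in \FF$, and both lie in $\HH$. If they have distinct cores, then $A \cap B$ contains no core, so $A \sem B,B \sem A \in \HH$. Thus $\HH$ is $T$-uncrossable, and Theorem~\ref{t:und}(i) applies.
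\end{proof}

\section{Proof of Theorem~\ref{t:main}} \label{s:main}

The condition $\din(A) \geq k$ is clearly necessary. To prove that it suffices, we strengthen the statement so that it can be proved by induction. Loops are always deleted.

An {\bf instance} consists of a digraph $D$ on a node set $Z \cup \{z\}$ with $z \notin Z$, a set $T \subs Z$, and a $T$-uncrossable family $\FF$ of subsets of $Z$, such that:
\begin{enumerate}[(a)]
\item $Z \in \FF$ and $\din(Z)=k$.
\item $\din(A) \geq k$ for all $A \in \FF$.
\item $\din(v)=\dout(v)$ for every {\bf non-terminal}, that is, for every $v \in Z \sem T$.
\end{enumerate}
A member of $\FF$ is {\bf full} if it contains $T$. An arc set is an {\bf exit set} if every full member is left by one of its arcs. A {\bf solution} of the instance consists of $k$ covers of $\FF$ and $\dout(Z)$ exit sets, all pairwise disjoint.

Since $Z$ is a full member, counting shows that each set in a solution contains exactly one arc at $z$. This arc enters $Z$ if the set is a cover, and leaves $Z$ if it is an exit set. Moreover, every arc at $z$ belongs to one of the sets.

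\begin{lemma} \label{l:main}
Every instance has a solution.
\end{lemma}

To deduce Theorem~\ref{t:main}, add to $D$ two nodes $r,z$ and $k$ arcs from $z$ to $r$. For each $v \in V \sem T$ add $\din(v)-\dout(v)$ arcs from $v$ to $z$. Let $Z=V \cup \{r\}$, add $Z$ to $\FF$, and add $r$ to $T$. This gives an instance. No new arc enters a member of the original family, so the covers in a solution restrict to $k$ disjoint covers in $D$.

It remains to prove Lemma~\ref{l:main}. Call $S \in \FF$ {\bf tight} if $\din(S)=k$. An instance is {\bf prime} if every tight member is $Z$ or a singleton.

\subsection{Decomposing along a tight member}

Suppose that $S$ is tight, $S \neq Z$, and $|S| \geq 2$. We define two instances.
\begin{itemize}
\item The {\bf inner instance} is obtained by contracting all nodes outside $S$ into one node, which plays the role of $z$. Its terminal set is $T \cap S$, and its family consists of the members of $\FF$ contained in $S$.
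\item The {\bf outer instance} is obtained by contracting $S$ into a terminal. Its family consists of the members of $\FF$ that contain $S$ or are disjoint from $S$.
\end{itemize}
Both families are closed under the operations required in Definition~\ref{d:T}. The in-degrees of their members and the degrees of the remaining non-terminals do not change. So both are indeed instances, and each has fewer nodes than $D$.

\begin{lemma} \label{l:glue}
If the inner and the outer instance have solutions, then so does the original instance.
\end{lemma}
\begin{proof}
The arcs common to the two instances are those with exactly one end in $S$; call them {\bf boundary arcs}. For a boundary arc $f$, let $K_f$ be the set in the inner solution that contains $f$. It is a cover if $f$ enters $S$ and an exit set if $f$ leaves $S$. All arcs of $K_f$ other than $f$ have both ends in $S$.

For each set $H$ in the outer solution, let $\hat H$ be the union of $H$ and the sets $K_f$ over all boundary arcs $f \in H$. The sets $\hat H$ are pairwise disjoint, and $\hat H$ has the same boundary arcs as $H$. We show that they form a solution.

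Let $H$ be a cover, and let $A \in \FF$. The $k$ outer covers are disjoint and $S$ is tight, so $H$ has exactly one arc $f$ entering $S$. There are two cases.
\begin{itemize}
\item {\em $A \cap S$ contains a terminal.} Then $A \cap S,A \cup S \in \FF$. The first set is entered by $K_f$ and the second by $H$. By submodularity of the in-degree in $\hat H$,
$$
\din_{\hat H}(A) \geq \din_{\hat H}(A \cap S)+\din_{\hat H}(A \cup S)-\din_{\hat H}(S) \geq 1+1-1=1 \ .
$$
(The same use of a tight set appears in \cite{BN}.)
\item {\em $A \cap S$ contains no terminal.} Then $A \sem S,S \sem A \in \FF$, and $S \sem A$ is full in the inner instance. Some arc $e \in H$ enters $A \sem S$. If its tail is not in $A$, then $e$ enters $A$. Otherwise its tail is in $A \cap S$, so $e$ leaves $S$, and $K_e$ has an arc that leaves $S \sem A$. This arc has its tail in $S \sem A$, so it is not $e$. Hence its head is in $S \cap A$, and it enters $A$.
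\end{itemize}

Now let $H$ be an exit set, and let $A \in \FF$ be full. Then $A \cap S$ is a full member of the inner instance, and $A \cup S$ is a full member of the outer instance. Some arc $e \in H$ leaves $A \cup S$. If its tail is in $A$, then $e$ leaves $A$. Otherwise its tail is in $S \sem A$, and $K_e$ has an arc that leaves $A \cap S$. This arc is not $e$, so its head is in $S \sem A$, and it leaves $A$.
\end{proof}

\subsection{Two operations on prime instances}

The first operation is the usual {\bf splitting}. Let $v$ be a non-terminal with arcs $xv$ and $vy$, where we exclude the case $x=y \in T \cup \{z\}$. The operation replaces these two arcs by the arc $xy$.

Suppose that no splitting is possible. By (c), every non-isolated non-terminal $v$ then has a unique neighbour $p(v) \in T \cup \{z\}$, and there are arcs between $v$ and $p(v)$ in both directions. We call $v$ {\bf pendant} if $p(v) \in T$, and {\bf external} if $p(v)=z$.

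If $U \subs Z$ contains a terminal, then the members containing $U$ are closed under intersection, and $Z$ is one of them. Let $\sigma(U)$ be the smallest such member. Define
$$
\tau(v)=\sigma(\{v,p(v)\}) \ \mbox{ if $v$ is pendant}, \qquad \tau(v)=Z \ \mbox{ if $v$ is external}.
$$

The second operation is a {\bf tail exchange}. It applies when no splitting is possible and there are non-isolated non-terminals $u,w$ with
\begin{equation} \label{e:swap}
p(u) \neq p(w) \ , \qquad u \in \tau(w) \ , \qquad w \in \tau(u) \ .
\end{equation}
It replaces one arc from $u$ to $p(u)$ and one arc from $w$ to $p(w)$ by an arc from $w$ to $p(u)$ and an arc from $u$ to $p(w)$.

\begin{lemma} \label{l:ops}
Applying either operation to a prime instance gives an instance. Every solution of the new instance yields a solution of the original one.
\end{lemma}
\begin{proof}
Both operations preserve (c). We claim that they decrease the in-degree of any set by at most $1$, and do not change $\din(Z)$, $\dout(Z)$, or the in-degree of a singleton member. Since the instance is prime, this gives (a) and (b). Note that a singleton member consists of a terminal.

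A splitting changes the in-degree or out-degree of a set only if the set separates $v$ from both $x$ and $y$, and then it decreases each by $1$. For the set $Z$ this would require $x=y=z$. For a singleton member $\{t\}$ it would require $x=y=t$. Both cases were excluded.

A tail exchange changes the in-degree or out-degree of a set only if the set contains exactly one of $u,w$. Neither $Z$ nor a singleton member does. If a set contains exactly one of $u,w$, then at most one of the two deleted arcs enters it. This proves the claim.

To convert a solution, we replace each new arc by old arcs. We need that if the new arc enters a member, or leaves a full member, then so does one of its replacements. For a splitting, replace $xy$ by $xv$ and $vy$, which clearly has this property.

For a tail exchange, replace each new arc by the deleted arc with the same head. By symmetry it suffices to consider the new arc from $w$ to $p(u)$, which is replaced by the arc from $u$ to $p(u)$.
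\begin{itemize}
\item {\em $u$ is pendant.} The head $p(u)$ is a terminal, so the new arc leaves no full member. If it enters $A \in \FF$, then $p(u) \in A$ and $w \notin A$. Since $w \in \tau(u)$, we have $\tau(u) \not\subs A$, so $u \notin A$. Thus the old arc enters $A$.
\item {\em $u$ is external.} The head is $z$, so the new arc enters no member. Also $w$ is pendant, since $p(w) \neq p(u)$. If the new arc leaves a full member $A$, then $A$ contains $w$ and $p(w)$. So $u \in \tau(w) \subs A$, and the old arc leaves $A$.
\end{itemize}
Distinct new arcs are replaced by distinct old arcs, so the sets remain disjoint.
\end{proof}

A tail exchange does not reduce the number of arcs. However, afterwards $u$ still has an arc from $p(u)$, and it has an arc to $p(w) \neq p(u)$. So a splitting at $u$ becomes possible.

\subsection{Instances that admit neither operation}

Throughout this subsection assume that neither a splitting nor a tail exchange is possible. We first find the exit sets.

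\begin{lemma} \label{l:exit}
Every arc that leaves $Z$ leaves every full member.
\end{lemma}
\begin{proof}
The tail of such an arc is a terminal or an external node. So it suffices to show that a full member $A$ contains every external node $v$.

Let $Y$ be the union of $A$ and the sets $\tau(w)$ over all pendant nodes $w$. Each $\tau(w)$ shares a terminal with $A$, so $Y \in \FF$. The set $Y$ contains all terminals and all pendant nodes, and every arc with an external tail has head $z$. Hence every arc entering $Y$ has tail $z$. Since $\din(Y) \geq k=\din(Z)$, every arc with tail $z$ enters $Y$. One of these arcs has head $v$, so $v \in Y$.

If $v \in \tau(w)$ for a pendant node $w$, then $v,w$ satisfy (\ref{e:swap}), because $\tau(v)=Z$. As no tail exchange is possible, we conclude that $v \in A$.
\end{proof}

We now turn to the covers. A {\bf generator} is a set $\tau(w)$ with $w$ pendant, or a set $\sigma(U)$ with $\emptyset \neq U \subs T$. The following Helly-type property is where the absence of tail exchanges between pendant nodes is used.

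\begin{lemma} \label{l:helly}
For every $v \in Z$ there is a terminal $a(v)$ that belongs to every generator containing $v$.
\end{lemma}
\begin{proof}
If $v \in T$, take $a(v)=v$. Otherwise let $\MM$ be the family of inclusion minimal members among the members that contain $v$. It suffices to find $M \in \MM$ that is contained in every generator containing $v$, since $a(v)$ can then be any terminal of $M$.

Let $M \in \MM$, and let $A$ be a member with $v \in A$ and $M \not\subs A$. Then $M \cap A$ contains no terminal, since otherwise it would be a member that contains $v$ and is smaller than $M$. So $A \sem M$ is a member. It has the same terminals as $A$, and it is smaller than $A$ since it misses $v$. Applying this to the two types of generators gives:
\begin{enumerate}[(i)]
\item If $\emptyset \neq U \subs T$ and $v \in \sigma(U)$, then $\sigma(U)$ contains every $M \in \MM$.
\item If $w$ is pendant, $v \in \tau(w)$, and $M \in \MM$ is not contained in $\tau(w)$, then $w \in M$.
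\end{enumerate}
For (ii), note that otherwise $\tau(w) \sem M$ would be a smaller member containing $w$ and $p(w)$.

If no pendant node $w$ has $v \in \tau(w)$, then by (i) any $M \in \MM$ will do. Otherwise, for each such $w$ let $\MM_w=\{M \in \MM: M \subs \tau(w)\}$; this family is non-empty. Among these nodes choose $u$ with $|\MM_u|$ minimum, and let $M \in \MM_u$.

Suppose that $v \in \tau(w)$ and $M \notin \MM_w$ for some pendant node $w$. By (ii), $w \in M \subs \tau(u)$. Since $|\MM_w| \geq |\MM_u|$, there is also some $M' \in \MM_w \sem \MM_u$. By (ii) again, $u \in M' \subs \tau(w)$. As (\ref{e:swap}) does not hold, $p(u)=p(w)$. But then each of $\tau(u),\tau(w)$ contains the other, which contradicts $M \in \MM_u \sem \MM_w$. Thus $M$ is contained in every $\tau(w)$ that contains $v$, and by (i) it is contained in the other generators that contain $v$.
\end{proof}

Define
$$
\IA=\{A \in \FF: a(v) \in A \mbox{ for all } v \in A\} \ .
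$$

\begin{lemma} \label{l:inter}
The family $\IA$ is intersecting, and every cover of $\IA$ is a cover of $\FF$.
\end{lemma}
\begin{proof}
If $A,B \in \IA$ share a node $v$, then they share the terminal $a(v)$. So $A \cap B$ and $A \cup B$ are in $\FF$. Both are closed under the map $a$, so they are in $\IA$.

For $A \in \FF$, let $A^*$ be the union of $\sigma(A \cap T)$ and the sets $\tau(w)$ over all pendant nodes $w$ with $w,p(w) \in A$. All these generators are subsets of $A$, and each $\tau(w)$ shares the terminal $p(w)$ with $\sigma(A \cap T)$. So $A^* \in \FF$ and $A \cap T \subs A^* \subs A$. As $A^*$ is a union of generators, Lemma~\ref{l:helly} gives $A^* \in \IA$.

We claim that every arc $xy$ that enters $A^*$ also enters $A$. If not, then $x \in A \sem A^*$, so $x$ is a non-terminal. Its neighbour $y$ lies in $Z$, so $x$ is pendant and $p(x)=y \in A$. But then $x \in \tau(x) \subs A^*$, a contradiction.
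\end{proof}

Delete the arcs that leave $Z$; they enter no member. By Theorem~\ref{t:frank} and Lemma~\ref{l:inter}, the remaining arcs contain $k$ disjoint covers of $\FF$. By Lemma~\ref{l:exit}, each deleted arc is an exit set on its own. So the instance has a solution.

\subsection{The induction and the algorithm}

We prove Lemma~\ref{l:main} by induction on the number of nodes plus the number of arcs.
\begin{enumerate}
\item If the instance is not prime, use Lemma~\ref{l:glue}. The inner and outer instances have fewer nodes and no more arcs.
\item Otherwise, if a splitting is possible, perform it and use Lemma~\ref{l:ops}. The number of arcs decreases.
\item Otherwise, if a tail exchange is possible, perform it and use Lemma~\ref{l:ops}. The new instance has the same size, and it falls under case 1 or case 2.
\item Otherwise the instance has a solution by the previous subsection.
\end{enumerate}
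This proves Lemma~\ref{l:main}, and hence Theorem~\ref{t:main}.

\medskip

We now justify the claim on the running time. Write $\sigma(t,v)$ for the smallest member containing the terminal $t$ and the node $v$. A set $A$ with $t \in A$ is a member if and only if $\sigma(t,v)$ exists and is contained in $A$ for every $v \in A$. So the members containing $t$ are described by excluded nodes and by implications of the form ``$v \in A \Rightarrow v' \in A$''. We can add further implications, and prescribe nodes to be inside or outside $A$. Under such constraints, the smallest and the largest member are found by graph search, and a member of minimum in-degree by one minimum cut computation.

This lets us test whether an instance is prime, and compute the sets $\tau(w)$ and the descriptions of the inner and outer families. It also gives the terminals $a(v)$, since the family $\MM$ in Lemma~\ref{l:helly} consists of the minimal sets among the sets $\sigma(t,v)$. The members of $\IA$ containing a node $v$ all contain $a(v)$, so they have a description of the same kind.

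In case 1, an instance with $N$ nodes is replaced by instances with $N_1,N_2 \geq 3$ nodes, where $N_1+N_2=N+2$. So this case occurs $O(n)$ times. In between, the number of operations on an instance is linear in its number of arcs.

Finally, Theorem~\ref{t:frank} can be implemented by the greedy method of Lov\'{a}sz \cite{Lo}, which we recall. We grow one cover $H$ of $\IA$ and maintain two conditions: every member has in-degree at least $k-1$ in $D \sem H$, and every member that contains the head of an arc of $H$ is entered by $H$.

Let $U$ be a maximal member that contains no head. Adding any arc that enters $U$ preserves the second condition. Indeed, a member that contains the new head and no old head is a subset of $U$, by maximality. To preserve the first condition, call a member critical if it has in-degree $k-1$ in $D \sem H$. If no critical member meets $U$, add any arc entering $U$. Otherwise let $X$ be a minimal critical member that meets $U$. The member $X \cap U$ contains no head, so it has in-degree at least $k$ in $D \sem H$. Hence some arc of $D \sem H$ goes from $X \sem U$ to $X \cap U$. This arc enters no critical member $Y$, since by submodularity $X \cap Y$ would be a smaller critical member that meets $U$. So a suitable arc exists, and we find one by testing each arc entering $U$ with minimum cut computations. When $H$ is a cover, we repeat with $k-1$ in $D \sem H$.

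\section{Concluding remarks} \label{s:concl}

We showed that the cut LP of a $T$-uncrossable family has the approximate integer decomposition property with the optimal constant $2$. The reason is an exact packing theorem for digraphs in which no non-terminal has out-degree larger than its in-degree.

The question of Chekuri and Shepherd is still open for arbitrary uncrossable families, even with $2$ replaced by a larger constant. Our proof needs that two members whose intersection contains a member have their intersection and union in the family. This can fail when the terminals of one demand lie on the cuts of another, as in connectivity augmentation for arbitrary demand pairs. That problem seems to be the natural next case. By Example~4, a proof for all uncrossable families cannot simply pack directed covers in an Eulerian orientation.

It would also be interesting to know whether the parity assumption in Theorem~\ref{t:und}(i) can be removed at the price of a larger constant, as it can for Steiner trees and forests.

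\end{document}
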